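\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\lem}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large Optimal Convergence Rates and Boundary Layer Expansion
in the Inviscid Limit of Free Surface Navier-Stokes Equations
with or without Surface Tension}
\author{Claude}
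\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of the free surface incompressible Navier-Stokes equations with viscosity $\e$ converge to a smooth Euler solution, with or without surface tension, on a time interval where the usual uniform conormal bounds hold. Up to the initial error, the rate is $\e^{3/4}$ for the velocity and its conormal derivatives in $L^2$, $\e^{1/2}$ for the velocity in $L^\infty$, and $\e^{1/4}$ for the vorticity in $L^2$. Matching lower bounds hold unless the tangential strain of the Euler flow vanishes on the surface, in which case all three rates improve to $\e$. We also justify the expansion $u^\e=u+\sqrt\e\,U+O(\e)$ in $L^2$, where the boundary layer $U$ solves a linear equation. This gives the profile of the vorticity layer in $L^\infty$ and shows that the free surface converges at the optimal rate $\e$.
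\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size and the shape of the difference between a slightly viscous free surface flow and an inviscid one. For $0<\e\le1$, the viscous flow solves
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_tu^\e+u^\e\cdot\nabla u^\e+\nabla p^\e=\e\Delta u^\e,\qquad \nabla\cdot u^\e=0, & x\in\Omega^\e_t,\\[4pt]
\partial_th^\e=u^\e\cdot\NN^\e, & x\in\Sigma^\e_t,\\[4pt]
(p^\e-2\e\cS u^\e)\NN^\e=\big(gh^\e-\sigma H(h^\e)\big)\NN^\e, & x\in\Sigma^\e_t.
\end{array}\right.
\end{equation}
Here $x=(y,z)\in\R^2\times\R$, $g>0$ is the gravity, $\sigma\ge0$ is the surface tension, and
\begin{gather*}
\Omega_t^\e=\{z<h^\e(t,y)\},\quad \Sigma_t^\e=\partial\Omega^\e_t,\quad
\NN^\e=(-\nabla h^\e,1),\quad \nn^\e=\NN^\e/|\NN^\e|,\quad \Pi^\e=I-\nn^\e\otimes\nn^\e,\\
\cS u=\tfrac12\big(\nabla u+(\nabla u)^\top\big),\qquad
H(h)=\nabla\cdot\big(\nabla h/\sqrt{1+|\nabla h|^2}\big).
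\end{gather*}
The free surface Euler equations are \eqref{NS} with $\e=0$. We write their solution $(u,p,h)$, and everything attached to it, without superscript. The vorticities are $\omega^\e$ and $\omega$, and $u_y$ is the horizontal part of a vector $u$.

A viscous flow satisfies $\Pi^\e\cS u^\e\NN^\e=0$ on its surface. An Euler flow need not, and the defect
\begin{equation}\label{defect}
\sfs(t,y)=\Pi\,\cS u\,\NN\big|_{z=h(t,y)}
\end{equation}
drives the boundary layer.

\subsection{Survey of Earlier Results}

For the local theory of \eqref{NS} see Beale \cite{Beale}. For the Euler equations with vorticity see Lindblad \cite{Lindblad}, Coutand and Shkoller \cite{CS}, and Shatah and Zeng \cite{SZ}.

In a fixed domain with Navier slip conditions, the inviscid limit is well understood. Iftimie and Sueur \cite{IS} justified an expansion with a linear boundary layer of width and amplitude $\sqrt\e$, which gives the rate $\e^{3/4}$ in $L^2$; see also Gie and Kelliher \cite{GK}.

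For a free surface, Masmoudi and Rousset \cite{MR} proved uniform conormal bounds when $\sigma=0$ and passed to the limit by compactness. Surface tension was added by Wang and Xin \cite{WX} in finite depth and by Elgindi and Lee \cite{EL} in infinite depth. These convergence theorems give no rate. The behavior $u^\e\sim u+\sqrt\e\,U$ is predicted in \cite{MR}, and formal descriptions of this layer are classical in the theory of water waves \cite{LH,DDZ}.

The closest work is that of F.~Wu \cite{Wu}. It identifies $\sfs$ and the initial vorticity layer as the two causes of a strong vorticity layer, that is, of the failure of $\omega^\e-\omega\to0$ in $L^\infty$. Its Theorems 1.4 and 1.7 give the best rates known to us: $\e^{1/4}$ for the velocity and the surface and $\e^{1/8}$ for the vorticity, with the exponents doubled if $\sfs\equiv0$. It also records that the expansion predicted in \cite{MR} is unproved.

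\subsection{Formulation and Motivations}

We map $\R^3_-=\{z<0\}$ onto $\Omega_t^\e$ by
\[
\Phi^\e(t,y,z)=(y,\varphi^\e),\qquad \varphi^\e=Az+K(z,D_y)h^\e,
\]
where $A>0$, and the multiplier $K(z,\xi)$ is real and even in $\xi$, with $K(0,\xi)=1$ and $|\partial_z^jK|\le C_j(1+|\xi|)^j$. Examples are $K=1$ and the cutoff function of $z\xi$ used in \cite{MR,EL}. The map $\Phi$ is built from $h$ in the same way. We set $v^\e=u^\e\circ\Phi^\e$ and, as in \cite{Wu}, we measure
\[
\hat h=h^\e-h,\qquad \hat v=u^\e\circ\Phi^\e-u\circ\Phi,\qquad
\widehat{\nabla u}=(\nabla u^\e)\circ\Phi^\e-(\nabla u)\circ\Phi .
\]
The differences $\hat\omega$ and $\widehat{\nabla p}$ are defined likewise.

Let $\nu(z)=z/(1-z)$. The fields $Z_0=\partial_t$, $Z_1=\partial_{y_1}$, $Z_2=\partial_{y_2}$, $Z_3=\nu\partial_z$ commute. With $\|\cdot\|$ the $L^2$ norm, we put at each time
\[
\|f\|_{X^k}^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|^2,\quad
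\|f\|_{X^{k,1}}^2=\sum_{|\alpha|\le k+1,\ \alpha_0\le k}\|Z^\alpha f\|^2,\quad
\|f\|_{Y^k}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^\infty}.
\]
The norms $\|f\|_k$ and $\|f\|_{k,\infty}$ are those of $X^k$ and $Y^k$ without time derivatives. Single bars denote norms on $\R^2$; thus $|f|_k$ is the $H^k(\R^2)$ norm.

Fix $T,c_0,C_0>0$. Throughout, $\sigma\le C_0$ and $\partial_z\varphi^\e,\partial_z\varphi\ge c_0$. The viscous solutions are strong solutions on $[0,T]$, so that $\partial_tv^\e,\nabla^2v^\e\in L^2((0,T)\times\R^3_-)$. We use three hypotheses.

\begin{itemize}
\item[(E)] $h\in C^\infty([0,T];H^\infty(\R^2))$, and $u$, $\nabla p$ and each of their space-time derivatives are bounded in $L^2(\Omega_t)$. Either $\sigma\ge c_0$, or the Taylor sign condition $g-\partial_zp\ge c_0$ holds on $\Sigma_t$ for $t\le T$.
\item[(H1)] For some $m\ge6$, each $\nabla^2v^\e$ belongs to $L^2(0,T;X^{m-2})$, and on $[0,T]$
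\[
|h^\e|_{X^{m-1,1}}+\|v^\e\|_{X^{m-1,1}}+\|\partial_zv^\e\|_{X^{m-2}}\le C_0 .
\]
\item[(H2)] On $[0,T]$,
\[
|h^\e|_6+\|v^\e\|_6+\|\partial_zv^\e\|_4+\|\partial_zv^\e\|_{1,\infty}+\sqrt\e\,\|\partial_z^2v^\e\|_{L^\infty}\le C_0 .
\]
\end{itemize}
(H1) is part of the uniform regularity on which the rates of \cite{Wu} rest; see \cite[Propositions 1.1 and 1.6]{Wu} and \cite{EL,WX}. (H2) contains no time derivatives. For $\sigma=0$ it is part of the conclusion of \cite[Theorem 1.1]{MR}, which is recalled in Section \ref{secdata}.

The constants in $\lem$ depend on $m,T,g,c_0,C_0,A,K$ and on finitely many norms of the Euler solution (in Theorem \ref{thmlayer}, also on the bounds assumed for the data). They depend neither on $\e$ nor, in any other way, on $\sigma$.

We fix an extension of the Euler solution to a half space $\{z<L\}$ that contains all the fluid domains. First extend $u_y$ and $\partial_zp$ across $\Sigma_t$, keeping the regularity in (E). Then recover $u_3$ and $p$ by integrating $\partial_zu_3=-\nabla_y\cdot u_y$ and $\partial_zp$ from $\Sigma_t$. The extended $u$ is divergence free, and
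\[
R=\partial_tu+u\cdot\nabla u+\nabla p
\]
vanishes in $\Omega_t$.

Two questions motivate this work.

1. A layer of width and amplitude $\sqrt\e$ has size $\e^{3/4}$ in $L^2$, far below the rate in \cite{Wu}. Which exponents are the true ones?

2. Does the viscous solution really contain such a layer? If so, which equation governs it, and how far does it displace the surface?

\subsection{Main Results on Convergence Rates}

The first theorem treats $\sigma=0$ and $\sigma>0$ together. The initial error is
\[
\delta_k=\big(\|\hat v\|_{X^k}+|\hat h|_{X^k}+\sqrt\sigma\,|\nabla\hat h|_{X^k}\big)\big|_{t=0}.
\]

\begin{theorem}\label{thmrates}
Assume {\rm(E)} and {\rm(H1)}. Let $0\le k\le m-2$ and $\kappa=\sup_{[0,T]}|\sfs|_{X^k}$. Then on $[0,T]$
\begin{equation}\label{rate1}
\|\hat v\|_{X^k}+|\hat h|_{X^k}+\sqrt\sigma\,|\nabla\hat h|_{X^k}\lem\Lambda:=\delta_k+\kappa\e^{3/4}+\e .
\end{equation}
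If $k\ge2$, then
\begin{align}
\|\widehat{\nabla u}\|_{X^{k-2}}+\|\hat\omega\|_{X^{k-2}}&\lem\Lambda':=\delta_k+\|\hat\omega(0)\|_{X^{k-2}}+\kappa\e^{1/4}+\e,\label{rate2}\\
\|\widehat{\nabla p}\|_{X^{k-2}}&\lem\Lambda.\label{rate3}
\end{align}
If $k\ge3$, then
\begin{equation}\label{rate4}
\|\hat v\|_{Y^{k-3}}\lem\sqrt{\Lambda\Lambda'} .
\end{equation}
For $k=0$, \eqref{rate1} also holds with {\rm(H2)} in place of {\rm(H1)}.
\end{theorem}

The next theorem shows that no choice of initial data does better.

\begin{theorem}\label{thmlower}
Assume {\rm(E)}, {\rm(H2)} and $\delta_0\to0$. In each case below there is $c_*>0$ such that the stated bounds hold for all small $\e$.

{\rm(1)} If $\sfs(t_0,\cdot)\not\equiv0$, then for $2\le q\le\infty$
\[
\|\hat v(t_0)\|_{L^q}\ge c_*\e^{\frac12+\frac1{2q}},\qquad \|\hat\omega(t_0)\|_{L^q}\ge c_*\e^{\frac1{2q}}.
\]

{\rm(2)} If $u\not\equiv0$, then $\sup_{[0,T]}(\|\hat v\|+|\hat h|_0)\ge c_*\e$.

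{\rm(3)} If $u=\nabla\phi\not\equiv0$ in $\Omega_t$ with $\phi|_{\Sigma_t}\in C^1([0,T];H^1(\R^2))$, and $\delta_0=o(\sqrt\e)$, then $\sup_{[0,T]}|\hat h|_0\ge c_*\e$.
\end{theorem}

\begin{remark}
(i) When the initial errors are negligible, the exponents of $\e$ compare as follows. A star marks an exponent with a matching lower bound.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{\sfs\not\equiv0} & \multicolumn{2}{c}{\sfs\equiv0}\\
 & \text{\cite{Wu}} & \text{here} & \text{\cite{Wu}} & \text{here}\\ \hline
(\hat v,\hat h)\text{ in energy norms} & 1/4 & 3/4^{\,*} & 1/2 & 1^{*}\\
\hat v\text{ in }L^\infty\text{ norms} & 1/8 & 1/2^{\,*} & 1/4 & 1\\
\hat\omega,\ \widehat{\nabla u}\text{ in energy norms} & 1/8 & 1/4^{\,*} & 1/4 & 1\\
\widehat{\nabla p}\text{ in energy norms} & 1/8 & 3/4 & 1/4 & 1
\end{array}
\]
The range $k\le m-2$ is that of \cite{Wu}. The initial errors enter \eqref{rate2} and \eqref{rate3} linearly, rather than through square roots, and \eqref{rate1} needs no convergence of the initial vorticity.

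(ii) The hypotheses differ from those stated in \cite{Wu} in two respects. First, our Euler solution is smooth in the normal direction. Such regularity is also used in the proof of \cite[Lemma 5.5]{Wu}, where $\e\Delta\omega$ is treated as a small force. Second, $\delta_k$ contains all derivatives of order $k$, including $\partial_t^k$, and the term $\sqrt\sigma|\nabla\hat h|_{X^k}$. These are then estimated at later times as well. The initial norms of level $k$ in \cite{Wu} control $\delta_{k-1}$.

(iii) Under the Taylor condition, the viscous flow may have its own surface tension $\sigma_\e\in[0,C_0]$. Theorem \ref{thmrates} then holds with $\sigma_\e$ in place of $\sigma$ and with $|\sigma_\e-\sigma|$ added to $\delta_k$. The only change in the proof is an extra term $(\sigma-\sigma_\e)H(h)$ in $f_1$ in \eqref{forces}. This gives a rate for the joint limit $\e,\sigma_\e\to0$.
\end{remark}

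\subsection{Main Results on the Boundary Layer}

Let $b_0=u_y|_{\Sigma_t}$ and $\D_0=\partial_t+b_0\cdot\nabla_y-(\nabla_y\cdot b_0)\,\zeta\partial_\zeta$. The profile $U(t,y,\zeta)\in\R^3$, $\zeta<0$, is the decaying solution of
\begin{equation}\label{profile}
\left\{\begin{array}{l}
\Pi\big(\D_0U+U\cdot\nabla u|_{\Sigma_t}\big)=|\NN|^2\partial_\zeta^2U,\qquad U\cdot\NN=0,\\[4pt]
|\NN|^2\partial_\zeta U|_{\zeta=0}=-2\sfs,\qquad U|_{t=0}=U_0 .
\end{array}\right.
\end{equation}
Let $\mathcal H^j$ be the space of $f(y,\zeta)$ such that $(1+|\zeta|)^n\partial_y^\beta\partial_\zeta^if\in L^2$ for $i\le j$ and all $n,\beta$. We call $U_0$ \emph{admissible} if it lies in every $\mathcal H^j$ and satisfies, at $t=0$, the constraint $U_0\cdot\NN=0$ and the boundary condition in \eqref{profile}. If $\sfs|_{t=0}=0$, then $U_0=0$ is admissible.

\begin{theorem}\label{thmlayer}
Assume {\rm(E)} and {\rm(H2)}, and let $U_0$ be admissible. Define $\rho$ in $\Omega^\e_t$ by
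\[
u^\e=u+\sqrt\e\,U\Big(t,y,\frac{z-h^\e}{\sqrt\e}\Big)+\rho ,
\]
and suppose that $\|\rho\|+|\hat h|_0+\sqrt\sigma|\nabla\hat h|_0\lem\e$ at $t=0$. Then, with norms taken over $\Omega_t^\e$,
\begin{gather}
\sup_{[0,T]}\big(\|\rho\|+|\hat h|_0+\sqrt\sigma|\nabla\hat h|_0\big)+\Big(\e\int_0^T\|\nabla\rho\|^2\dd t\Big)^{1/2}\lem\e,\label{layer1}\\
\sup_{[0,T]}\big(\e^{-1/2}\|\rho\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}+\|\omega^\e-\omega-\NN\times\partial_\zeta U\|_{L^\infty}\big)\lem\e^{1/38},\label{layer2}\\
\lim_{\e\to0}\ \sup_{[0,T]}\|\nabla p^\e-\nabla p\|_{L^\infty}=0.\label{layer3}
\end{gather}
In particular, $\sup_{[0,T]}\|\omega^\e-\omega\|_{L^\infty}\to0$ if and only if $U_0=0$ and $\sfs\equiv0$.
\end{theorem}

For $\sigma=0$, these hypotheses can be met for every smooth Euler flow.

\begin{proposition}\label{propdata}
Let $\sigma=0$, assume {\rm(E)}, and take $A,K$ as in \cite{MR}. Admissible profiles $U_0$ exist. For each of them there are $T_1\in(0,T]$ and, for small $\e$, solutions of \eqref{NS} that satisfy the hypotheses of Theorems \ref{thmlower} and \ref{thmlayer} on $[0,T_1]$, with $\delta_0\lem\e^{3/4}$.
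\end{proposition}

\begin{remark}
(i) By \eqref{layer1} the surface converges at rate $\e$, faster than the velocity. This is optimal by Theorem \ref{thmlower}(3). If $h^\e$ is bounded in $H^n$, interpolation gives $|\hat h|_j\lem\e^{1-j/n}$.

(ii) The constants are exact: for $2\le q\le\infty$, $\e^{-\frac12-\frac1{2q}}\|u^\e-u\|_{L^q(\Omega_t^\e)}\to\|U(t)\|_{L^q}$ uniformly in $t$. We do not claim that the exponent $1/38$ is optimal.

(iii) By \eqref{layer3} the pressure gradient has no strong layer, even when the vorticity has one. This is at variance with the assertions on the pressure in \cite[Theorem 1.2(1),(2)]{Wu}.
\end{remark}

We now describe the method. We compare the two flows at the same physical point, through $w=u^\e-u$. This is a nonlinear form of Alinhac's good unknown \cite{Alinhac,MR,Wu}; a distance based on the same comparison is used for the Euler equations in \cite{IPTT}. Unlike $\hat v$, the field $w$ is divergence free. We preserve this property under differentiation by means of the Piola transform and of modified Lie derivatives, a device that Lindblad \cite{Lindblad} used for the Euler equations. The pressure then never enters the conormal estimates, and normal derivatives enter them only through the viscous terms. This removes the coupling between tangential and normal estimates that limits the rates in \cite{Wu}. The defect $\sfs$ acts as a boundary force of size $\e$, which costs $\e^{3/4}$ as in a fixed domain. The profile, modelled on that of \cite{IS} but attached to the viscous surface, cancels this force.

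Section \ref{seclin} contains the linear estimate on which everything rests. Theorem \ref{thmrates} is proved in Section \ref{secrates}, Theorem \ref{thmlayer} and Proposition \ref{propdata} in Section \ref{seclayer}, and Theorem \ref{thmlower} in Section \ref{seclower}. The difference equations are derived in Appendix \ref{app}.

\section{Conormal Estimates for the Linear System with $\sigma\ge0$}\label{seclin}

In this section and the next, a function on $\Omega_t^\e$ is identified with its pull-back by $\Phi^\e$. The symbol $\nabla$ is the gradient in $\R^3_-$, and $\nabla^\e,\cS^\e,\Delta^\e$ are the pulled-back physical operators. Put $J=\partial_z\varphi^\e$, extend the normal by $\NN^\e=(-\nabla_y\varphi^\e,1)$, and let $B=J^{-1}\nabla\Phi^\e$ and $\mathsf M=JB^\top B$. Then
\begin{equation}\label{piola}
\begin{gathered}
\nabla^\e=(\nabla_y,0)+J^{-1}\NN^\e\partial_z,\qquad B^{-1}w=(Jw_y,\,w\cdot\NN^\e),\\
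\nabla\cdot(B^{-1}w)=J\,\nabla^\e\cdot w,\qquad B^{-1}\nabla^\e=\mathsf M^{-1}\nabla .
\end{gathered}
\end{equation}
The material derivative of the viscous flow is
\[
\D=\partial_t+v_y^\e\cdot\nabla_y+V\partial_z=Z_0+v_1^\e Z_1+v^\e_2Z_2+(V/\nu)Z_3,\qquad JV=v^\e\cdot\NN^\e-\partial_t\varphi^\e .
\]

\subsection{Estimates for Products and Coefficients}

For fixed $(t,z)$ let $[f]_j=\sum_{|\gamma|\le j}|Z^\gamma f(t,\cdot,z)|_0$. Quantities with a negative index are zero. The commutator $[\partial_z,Z^\gamma]$ is a combination of the operators $Z^\beta\partial_z$, $|\beta|<|\gamma|$, with smooth bounded factors depending on $z$. Integrating $\partial_z|Z^\gamma f|_0^2$ and $\partial_z|\nabla_yZ^\gamma f|_0^2$ in $z$ therefore gives
\begin{equation}\label{trace}
\sup_z\,[f]_j^2\lem\|f\|_{X^j}\|\partial_zf\|_{X^j},\qquad
\sup_z\,[\nabla_yf]_j^2\lem\|\nabla_y^2f\|_{X^j}\|\partial_zf\|_{X^j}.
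\end{equation}

We call a scalar or tensor valued function $c$ a \emph{coefficient} if, for $|\beta|\le m-2$, the $L^2$ norm of $Z^\beta c(t,\cdot,z)$ on a unit square is bounded uniformly in $\e,t,z$ and the square. By the Sobolev inequality, $Z^\beta c$ is then bounded for $|\beta|\le m-4$. Functions of $(t,y)$ are regarded as independent of $z$. The letter $c$ stands for any coefficient.

\begin{lemma}\label{lemcoef}
Assume {\rm(E)} and {\rm(H1)}, and let $|\alpha|\le j\le m-2$.

{\rm(1)} Products and smooth functions of coefficients are coefficients, and
\begin{equation}\label{prod}
[cf]_j\lem[f]_j,\qquad \big|[Z^\alpha,c]f\big|_0\lem[f]_{j-1},\qquad [ff']_j\lem[f]_j[f']_{m-2}.
\end{equation}

{\rm(2)} $h^\e$, $\nabla_{t,x}\varphi^\e$, $\nabla_{t,x}\nabla\varphi^\e$, $1/J$, $v^\e$, $\nabla_yv^\e$ and $V/\nu$ are coefficients.

{\rm(3)} Let $F$ and each of its space-time derivatives lie in $L^\infty(0,T;L^2(\{z<L\}))$. Then $F\circ\Phi^\e$ is a coefficient, it is bounded in $X^{m-1}$, and
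\begin{equation}\label{comp}
\|F\circ\Phi^\e-F\circ\Phi\|_{X^j}+\sup_z\,[F\circ\Phi^\e-F\circ\Phi]_j\lem|\hat h|_{X^j}.
\end{equation}
\end{lemma}

\begin{proof}
(1) Since $m\ge6$, a product of derivatives of coefficients of total order at most $m-2$ has at most one factor of order above $m-4$. This gives the first claim. Next consider $Z^\beta c\,Z^\gamma f$ with $|\beta|+|\gamma|\le j$. If $|\beta|\le m-4$, the first factor is bounded. Otherwise $|\gamma|\le j-3$, and we estimate $Z^\gamma f$ in $L^\infty$ on each unit square by its $H^2$ norm there, then sum over the squares. This proves the first two inequalities. The third is the first with $c=f'$ at fixed $z$.

(2) The bounds on $K$ give $|\partial_z^iK(z,D_y)f|_n\lem|f|_{n+i}$, which settles the derivatives of $\varphi^\e$. For $v^\e$ and $\nabla_yv^\e$ use \eqref{trace} with $j=m-2$. By \eqref{piola}, $\partial_z(JV)=-\nabla_y\cdot(Jv_y^\e)-\partial_tJ$ is a coefficient. Since $JV=0$ at $z=0$,
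\[
JV/\nu=\int_0^1\partial_z(JV)(t,y,\tau z)\dd\tau-JV .
\]
Finally $Z_3[c(\tau z)]=\big(\tau+\frac{1-\tau}{1-z}\big)(Z_3c)(\tau z)$, so $c(\tau z)$ is a coefficient uniformly in $0<\tau\le1$.

(3) Let $\varphi_\tau=\varphi+\tau(\varphi^\e-\varphi)$. Then $\partial_z\varphi_\tau\ge c_0$, and $Z^\beta\varphi_\tau$ is bounded for $1\le|\beta|\le m-2$. By the chain rule, $F(t,y,\varphi_\tau)$ is bounded in $X^{m-2}\cap Y^{m-2}$, and so is any derivative of $F$ evaluated at the same point. One more derivative is allowed by (2) and \eqref{prod}. To obtain \eqref{comp}, apply \eqref{prod} to
$F\circ\Phi^\e-F\circ\Phi=(\varphi^\e-\varphi)\int_0^1\partial_zF(t,y,\varphi_\tau)\dd\tau$, using $\sup_z[\varphi^\e-\varphi]_j\lem|\hat h|_{X^j}$.
\end{proof}

\subsection{Estimates for Conormal Derivatives}

Let $a_0=g-\partial_zp|_{\Sigma_t}$. Put $a=a_0$ if the Taylor condition holds, and $a=1$ otherwise. With $h_\tau=h+\tau\hat h$, define
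\begin{equation}\label{bA}
b=\int_0^1u_y(t,y,h_\tau)\dd\tau,\qquad
\mathsf A=\int_0^1\frac{(1+|\nabla h_\tau|^2)I-\nabla h_\tau\otimes\nabla h_\tau}{(1+|\nabla h_\tau|^2)^{3/2}}\dd\tau,
\end{equation}
and $\cP\eta=a\eta-\sigma\nabla\cdot(\mathsf A\nabla\eta)$. The function $a$ and the symmetric matrices $\mathsf A$ and $\mathsf M$ are uniformly positive. We study the system
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\D w+w\cdot\nabla^\e u+\nabla^\e\pi-\e\Delta^\e w=f,\qquad\nabla^\e\cdot w=0, & z<0,\\[4pt]
\partial_t\eta+\nabla\cdot(b\eta)=w\cdot\NN^\e+f_0, & z=0,\\[4pt]
(\pi-2\e\cS^\e w)\NN^\e=(\cP\eta+f_1)\NN^\e+\e G, & z=0,
\end{array}\right.
\end{equation}
in terms of
\begin{align*}
\E_j&=\|w\|_{X^j}^2+|\eta|_{X^j}^2+\sigma|\nabla\eta|_{X^j}^2,\\
\cR_j&=\|f\|_{X^j}^2+|f_0|_{X^{j,1}}^2+|f_1|_{X^{j,1}}^2+\e^{3/2}|G|_{X^j}^2 .
\end{align*}

\begin{proposition}\label{proplin}
Assume {\rm(E)}, and either {\rm(H1)} with $k\le m-2$, or {\rm(H2)} with $k=0$. Let $(w,\pi,\eta)$ solve \eqref{lin}, with $\|w\|_{X^{k+1}}$, $\|\nabla w\|_{X^k}$, $\|\nabla^2w\|$, $\|\nabla\pi\|$ and $|\eta|_{X^{k+1,1}}$ in $L^2(0,T)$. Then for $t\le T$
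\begin{equation}\label{linest}
\E_k(t)+\e\int_0^t\|\nabla w\|_{X^k}^2\lem\E_k(0)+\int_0^t\cR_k .
\end{equation}
\end{proposition}

\begin{proof}
Let $|\alpha|\le j\le k$.

\emph{Step 1: the surface energy.} Suppose $\alpha_3=0$, and put $\mathcal T=\partial_t+b\cdot\nabla$. Let $(\mathsf a,\theta)$ be either $(a,\eta)$ or $(\mathsf A,\nabla\eta)$. Under (H1), the functions $\mathsf a$, $\nabla_{t,y}\mathsf a$, $b$, $\nabla b$, $\nabla^2b$ are coefficients. Under (H2) they are bounded, by the kinematic condition, and this suffices when $j=0$.

By \eqref{prod}, $Z^\alpha\mathcal T\theta-\mathcal TZ^\alpha\theta$ is $O(|\theta|_{X^j})$ in $L^2$. The commutator $\mathcal C=[Z^\alpha,\mathsf a]\theta$ satisfies $|\mathcal C|_0\lem|\theta|_{X^{j-1}}$. It also satisfies $|\nabla_{t,y}\mathcal C|_0\lem|\theta|_{X^j}$, because $\partial\mathcal C=[Z^\alpha,\partial\mathsf a]\theta+[Z^\alpha,\mathsf a]\partial\theta$. Integrating $\mathcal T$ by parts, we get
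\[
\int Z^\alpha(\mathsf a\theta)\cdot Z^\alpha\mathcal T\theta\dd y
=\ddt\int\big(\tfrac12\mathsf aZ^\alpha\theta+\mathcal C\big)\cdot Z^\alpha\theta\dd y+O(|\theta|_{X^j}^2).
\]
By the second line of \eqref{lin}, $w\cdot\NN^\e-\mathcal T\eta$ and $\sqrt\sigma\,\big(\nabla_y(w\cdot\NN^\e)-\mathcal T\nabla\eta\big)$ are $O((\E_j+\cR_j)^{1/2})$ in $X^j$. Hence
\begin{equation}\label{surf}
\int_{z=0}Z^\alpha\cP\eta\ Z^\alpha(w\cdot\NN^\e)\dd y=\ddt\big(Q_\alpha+\mathcal K_\alpha\big)+O(\E_j+\cR_j),
\end{equation}
where
\[
Q_\alpha=\frac12\int\big(a|Z^\alpha\eta|^2+\sigma\mathsf A\nabla Z^\alpha\eta\cdot\nabla Z^\alpha\eta\big)\dd y,\qquad
|\mathcal K_\alpha|\lem(\E_{j-1}\E_j)^{1/2}.
\]

\emph{Step 2: the weak form and the case $k=0$.} For $\psi\in H^1(\R^3_-)$ with $\nabla^\e\cdot\psi=0$, \eqref{lin} gives
\begin{equation}\label{weak}
\int J\big[(\D w+w\cdot\nabla^\e u-f)\cdot\psi+2\e\,\cS^\e w:\cS^\e\psi\big]\dd x
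+\int_{z=0}\big[(\cP\eta+f_1)\NN^\e+\e G\big]\cdot\psi\dd y=0 .
\end{equation}
The pressure contributes nothing at infinity, since $\pi/(1-z)\in L^2$ by Hardy's inequality. We use three facts. The first is
\begin{equation}\label{f1}
\int_{z=0}f_1\,\psi\cdot\NN^\e\dd y=\int J\,\nabla^\e(e^zf_1)\cdot\psi\dd x .
\end{equation}
The second is Korn's inequality $\|\nabla\psi\|\lem\|\cS^\e\psi\|+\|\psi\|$. It holds for all $H^1$ fields below a Lipschitz graph, with a constant depending only on the Lipschitz constant \cite{Nitsche}. The third follows from \eqref{trace} and Young's inequality: for $\tau>0$,
\begin{equation}\label{young}
\e|G|_{X^j}\big|\psi|_{z=0}\big|_{X^j}\le\tau\e\|\nabla\psi\|_{X^j}^2+C_\tau\big(\|\psi\|_{X^j}^2+\e^{3/2}|G|_{X^j}^2\big).
\end{equation}
Take $\psi=w$. The transport formula gives $\int J\,\D w\cdot w=\frac12\ddt\int J|w|^2$. So \eqref{surf}, these three facts and Gronwall's inequality prove \eqref{linest} for $k=0$. From now on we assume (H1).

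\emph{Step 3: the Piola transform.} Put $W=B^{-1}w$ and $\psi=B\Psi$. By \eqref{piola}, the constraints become $\nabla\cdot W=\nabla\cdot\Psi=0$, and $W_3=w\cdot\NN^\e$. The matrices $B^{\pm1}$ and their first derivatives are coefficients, so it suffices to prove \eqref{linest} with $W$ in place of $w$. Write $\cS^\e(B\Psi)=\mathsf S\nabla\Psi+c\Psi$ and $\mathsf H=2J\mathsf S^*\mathsf S$. By Korn's inequality,
\begin{equation}\label{korn}
\int\mathsf H\nabla\Psi:\nabla\Psi\dd x\ge c_1\|\nabla\Psi\|^2-C\|\Psi\|^2,\qquad c_1>0 .
\end{equation}
By \eqref{weak} and \eqref{f1},
\begin{equation}\label{balance}
\int\big(\Theta\cdot\Psi+\e\,\mathsf T:\nabla\Psi\big)\dd x+\int_{z=0}\Gamma\cdot\Psi\dd y=0
\quad\text{for all }\Psi\in H^1\text{ with }\nabla\cdot\Psi=0,
\end{equation}
where
\[
\Theta=\mathsf M\D W+cW+\e c\nabla W+cf+\nabla(e^zf_1),\qquad
\mathsf T=\mathsf H\nabla W+cW,\qquad
\Gamma=(\cP\eta)e_3+\e cG .
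\]

\emph{Step 4: differentiation of \eqref{balance}.} It is enough to test with divergence free $\Psi\in H^\infty(\R^3_-)$, as such fields are dense by vertical translation and mollification. This class does not depend on $t$ and is preserved by $\nabla_y$. So \eqref{balance} also holds for the triple $(Z_i\Theta,Z_i\mathsf T,Z_i\Gamma)$, $i=0,1,2$. For $Z_3$ we use the modified Lie derivative
\begin{equation}\label{lie}
\mathcal L\Psi=Z_3\Psi+\nu'(z)(\Psi_y,0),\qquad \nabla\cdot\mathcal L\Psi=\partial_z(\nu\,\nabla\cdot\Psi),\qquad \mathcal L\Psi|_{z=0}=(\Psi_y,0).
\end{equation}
Replace $\Psi$ by $-\mathcal L\Psi$ in \eqref{balance} and integrate $Z_3$ by parts. No boundary term arises, since $\nu(0)=0$. We obtain \eqref{balance} for a triple of the form
\[
\big(Z_3\Theta+c\Theta+\e c\mathsf T,\quad Z_3\mathsf T+c\mathsf T,\quad -(\Gamma_y,0)\big),
\]
where these $c$ are linear in $\nu'$ and $\nu''$. Note that $\cP\eta$ has disappeared from the third entry.

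Let $W_\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}Z_2^{\alpha_2}\mathcal L^{\alpha_3}W$. This field is divergence free, and it equals $Z^\alpha W$ plus conormal derivatives of lower order. Iterate the operations above. Since $\D$ is a combination of the $Z_i$ whose factors are coefficients, \eqref{prod} shows that \eqref{balance} holds for a triple with
\begin{align*}
\|\Theta_\alpha-\mathsf M\D W_\alpha\|&\lem\|W\|_{X^j}+\e\|\nabla W\|_{X^j}+\cR_j^{1/2},\\
\|\mathsf T_\alpha-\mathsf H\nabla W_\alpha\|&\lem\|W\|_{X^j}+\|\nabla W\|_{X^{j-1}},\\
\big|\Gamma_\alpha-\mathbf 1_{\{\alpha_3=0\}}(Z^\alpha\cP\eta)e_3\big|_0&\lem\e|G|_{X^j}.
\end{align*}

\emph{Step 5: the energy inequality.} Take $\Psi=W_\alpha$. Since $\mathsf M$ is symmetric and $\D$ is tangent to the boundary,
\[
\int\mathsf M\D W_\alpha\cdot W_\alpha=\frac12\ddt\int\mathsf MW_\alpha\cdot W_\alpha+O(\|W_\alpha\|^2).
\]
Put
\[
\tilde\E_j=\frac12\sum_{|\alpha|\le j}\int\mathsf MW_\alpha\cdot W_\alpha+\sum_{|\alpha|\le j,\ \alpha_3=0}Q_\alpha .
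\]
The passage from $(Z^\alpha W)$ to $(W_\alpha)$ is triangular. So $\tilde\E_j$ is comparable to $\E_j$, and $\|\nabla W\|_{X^j}^2\lem\sum_{|\alpha|\le j}\|\nabla W_\alpha\|^2+\E_j$. Sum over $\alpha$ and use \eqref{surf}, \eqref{young} and \eqref{korn}. For some $c_2>0$,
\[
\ddt\Big(\tilde\E_j+\sum\mathcal K_\alpha\Big)+c_2\e\|\nabla W\|_{X^j}^2\lem\E_j+\cR_j+\e\|\nabla W\|_{X^{j-1}}^2 .
\]
Integrate in time and use $|\mathcal K_\alpha|\le\tau\E_j+C_\tau\E_{j-1}$. The terms of index $j-1$ are bounded by \eqref{linest} at level $j-1$. Gronwall's inequality then gives \eqref{linest} at level $j$, and we conclude by induction.
\end{proof}

\section{Convergence Rates of the Inviscid Limit}\label{secrates}

This section proves Theorem \ref{thmrates}. Let $w=u^\e-u$ and $\pi=p^\e-p$ in $\Omega^\e_t$, and let $\eta=\hat h$. By Lemma \ref{lemapp}, they solve \eqref{lin} with
\begin{equation}\label{forces}
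f=\e\Delta^\e u-R,\quad f_0=0,\quad f_1=(a_0-a)\hat h-a_1\hat h^2+2\e\mu,\quad G=2\sfs+c\hat h+c\nabla\hat h,
\end{equation}
where $\mu=\cS u\,\nn\cdot\nn|_{\Sigma_t}$ and $a_1=\int_0^1(1-\tau)\partial_z^2p(t,y,h_\tau)\dd\tau$.

By \eqref{comp}, the quantities $\hat v$, $\widehat{\nabla u}$, $\widehat{\nabla p}$ differ from $w$, $\nabla^\e w$, $\nabla^\e\pi$ by $O(|\hat h|_{X^k})$ in all the norms of Theorem \ref{thmrates}. It is therefore enough to estimate the latter.

\subsection{Tangential and Conormal Derivatives}

The first lemma gives \eqref{rate1}.

\begin{lemma}\label{lemtan}
$\displaystyle\sup_{[0,T]}\E_k+\e\int_0^T\|\nabla w\|_{X^k}^2\lem\Lambda^2$.
\end{lemma}

\begin{proof}
Since $R\circ\Phi=0$, \eqref{comp} gives $\|f\|_{X^k}\lem\e+|\hat h|_{X^k}$. Both $a_1\hat h^2$ and its gradient $(\hat h\nabla a_1+2a_1\nabla\hat h)\hat h$ have the form $c\hat h$. The term $(a_0-a)\hat h$ is present only if $\sigma\ge c_0$. Thus $|f_1|_{X^{k,1}}^2\lem\e^2+\E_k$. Next,
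\[
|\nabla\hat h|_{X^k}^2\lem|\hat h|_{X^k}|\nabla^2\hat h|_{X^k}\lem|\hat h|_{X^k},
\]
so that
\[
\e^{3/2}|G|_{X^k}^2\lem\kappa^2\e^{3/2}+\e^{3/2}|\hat h|_{X^k}+\E_k\lem\kappa^2\e^{3/2}+\e^3+\E_k .
\]
Altogether $\cR_k\lem\kappa^2\e^{3/2}+\e^2+\E_k$, while $\E_k(0)\lem\delta_k^2$. Proposition \ref{proplin} and Gronwall's inequality give the claim. For $k=0$ the argument, including \eqref{comp}, uses only the mean value theorem and bounds on $h^\e$ that follow from (H2).
\end{proof}

\subsection{Normal Derivatives and Vorticity}

The next lemma gives \eqref{rate2}. It also gives \eqref{rate4}, because \eqref{trace} and the Sobolev inequality in $y$ yield $\|w\|_{Y^{k-3}}^2\lem\|w\|_{X^k}\|\partial_zw\|_{X^{k-2}}$.

\begin{lemma}\label{lemnormal}
If $k\ge2$, then $\|\nabla w\|_{X^{k-2}}\lem\Lambda'$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\varpi=\nabla^\e\times w$ and $j=k-2$. By \eqref{piola},
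\[
\NN^\e\times\partial_zw=J\varpi+c\nabla_yw,\qquad \NN^\e\cdot\partial_zw=c\nabla_yw,\qquad \varpi\cdot\NN^\e=c\nabla_yw .
\]
Hence $\|\nabla w\|_{X^j}\lem\|\varpi\|_{X^j}+\Lambda$. Subtracting the two vorticity equations, we find
\[
\D\varpi-\e\Delta^\e\varpi=\mathcal F:=\varpi\cdot\nabla^\e v^\e+\omega\cdot\nabla^\e w-w\cdot\nabla^\e\omega+\e\Delta^\e\omega-\nabla^\e\times R .
\]
The first term of $\mathcal F$ equals $\varpi_y\cdot\nabla_yv^\e+J^{-1}(\varpi\cdot\NN^\e)\partial_zv^\e$. Here $\nabla_yv^\e$ is a coefficient, and by \eqref{prod} and \eqref{trace}
\[
\|(\varpi\cdot\NN^\e)\partial_zv^\e\|_{X^j}\lem\sup_z\,[\nabla_yw]_j\ \|\partial_zv^\e\|_{X^{m-2}}\lem\|w\|_{X^k}+\|\partial_zw\|_{X^j}.
\]
The curl of $R$ vanishes in $\Omega_t$, so \eqref{comp} applies to it. Therefore
\begin{equation}\label{Fvort}
\|\mathcal F\|_{X^j}\lem\|\varpi\|_{X^j}+\Lambda .
\end{equation}

To find the boundary value of $\varpi$, apply $\Pi^\e$ to the identity
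\begin{equation}\label{curlid}
\varpi\times\NN^\e=2\cS^\e w\,\NN^\e-2\sum_i\NN^\e_i\nabla^\e w_i .
\end{equation}
We have $\Pi^\e\nabla^\e=\Pi^\e(\nabla_y,0)$, and $2\Pi^\e\cS^\e w\,\NN^\e=-\Pi^\e G$ at $z=0$. So $\varpi=c\nabla_yw+cG$ there. Define $\ell=e^{z/\sqrt\e}\,\varpi|_{z=0}$. Each function $Z_3^ne^{z/\sqrt\e}$ is $O(\e^{1/4})$ in $L^2(\R_-)$. By \eqref{trace}, \eqref{forces} and Lemma \ref{lemtan},
\begin{equation}\label{lift}
\int_0^T\big(\|\ell\|_{X^{j+1}}^2+\e\|\nabla\ell\|_{X^j}^2\big)
\lem\sqrt\e\int_0^T\big(\|w\|_{X^k}\|\partial_zw\|_{X^k}+|G|_{X^{k-1}}^2\big)\lem\Lambda^2+\kappa^2\sqrt\e .
\end{equation}
The Sobolev inequality in $t$ gives the same bound for $\sup_{[0,T]}\|\ell\|_{X^j}^2$.

The function $\theta=\varpi-\ell$ vanishes at $z=0$. For $\psi\in H^1_0(\R^3_-)$ it satisfies
\[
\int J(\D\theta+\D\ell-\mathcal F)\cdot\psi+\e\int\mathsf M^{-1}\nabla(\theta+\ell):\nabla\psi=0 .
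\]
Differentiate this identity as in Step 4 above, with $Z_3$ in place of $\mathcal L$, and take $\psi=Z^\alpha\theta\in H_0^1$. There are no boundary terms. For $i\le j$ and some $c_3>0$ we obtain
\[
\ddt\sum_{|\alpha|\le i}\int J|Z^\alpha\theta|^2+c_3\e\|\nabla\theta\|_{X^i}^2
\lem\|\theta\|_{X^i}^2+\e\|\nabla\theta\|_{X^{i-1}}^2+\|\mathcal F\|_{X^j}^2+\|\ell\|_{X^{j+1}}^2+\e\|\nabla\ell\|_{X^j}^2 .
\]
Induction on $i$, \eqref{Fvort} and \eqref{lift} give $\|\varpi(t)\|_{X^j}^2\lem\Lambda'^2+\int_0^t\|\varpi\|_{X^j}^2$. Gronwall's inequality ends the proof.
\end{proof}

\subsection{The Pressure Gradient}

The last lemma gives \eqref{rate3} and completes the proof of Theorem \ref{thmrates}.

\begin{lemma}
If $k\ge2$, then $\|\nabla\pi\|_{X^{k-2}}\lem\Lambda$ on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{pibdry}, $\pi=\cP\hat h+f_1-2\e\mu+\e c\nabla_yv^\e$ at $z=0$. By Lemma \ref{lemtan} and \eqref{trace}, this boundary value is $O(\Lambda)$ in $X^{k-1}$. So it suffices to estimate $\pi_0=\pi-e^z\pi|_{z=0}$.

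By Lemma \ref{lemtan}, the field $f-\D w-w\cdot\nabla^\e u$ is $O(\Lambda)$ in $X^{k-1}$. It differs from $\nabla^\e\pi$ by $\e\Delta^\e w$, and $\nabla^\e\cdot\Delta^\e w=0$. By \eqref{piola}, there is thus a field $\mathcal Q$ with
\[
\nabla\cdot\mathcal Q=0,\qquad \|\mathcal Q-\mathsf M^{-1}\nabla\pi_0\|_{X^{k-2}}\lem\Lambda .
\]
For $|\alpha|\le j\le k-2$, the field $\mathcal Q_\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}Z_2^{\alpha_2}\mathcal L^{\alpha_3}\mathcal Q$ is divergence free by \eqref{lie}. Since $Z^\alpha\pi_0=0$ at $z=0$, we have $\int\mathcal Q_\alpha\cdot\nabla Z^\alpha\pi_0=0$. By \eqref{prod},
\[
\|\mathcal Q_\alpha-\mathsf M^{-1}\nabla Z^\alpha\pi_0\|\lem\Lambda+\|\nabla\pi_0\|_{X^{j-1}} .
\]
Hence $\|\nabla\pi_0\|_{X^j}\lem\Lambda+\|\nabla\pi_0\|_{X^{j-1}}$, and the claim follows by induction.
\end{proof}

\section{Boundary Layer Expansion and Profile of the Vorticity Layer}\label{seclayer}

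This section proves Theorem \ref{thmlayer} and Proposition \ref{propdata}. From here on, $\nabla,\cS,\Delta$ are again the physical operators. We parametrize $\Omega_t^\e$ by $y$ and $s=z-h^\e$, write $\bar\nabla$ for the gradient in $y$ at fixed $s$, and evaluate profiles at $\zeta=s/\sqrt\e$. With $\NN^\e=(-\nabla h^\e,1)$,
\begin{equation}\label{shift}
\begin{gathered}
\nabla=(\bar\nabla,0)+\NN^\e\partial_s,\qquad \nabla\cdot w=\bar\nabla\cdot w_y+\partial_s(w\cdot\NN^\e),\\
\Delta=|\NN^\e|^2\partial_s^2+\Delta',\qquad \Delta'=\bar\nabla\cdot\bar\nabla-2\nabla h^\e\cdot\bar\nabla\partial_s-(\Delta h^\e)\partial_s,\\
\D=\partial_t+u_y^\e\cdot\bar\nabla-\Big(\frac1s\int_0^s\bar\nabla\cdot u^\e_y\dd s'\Big)s\partial_s .
\end{gathered}
\end{equation}

\subsection{The Profile and Preliminary Bounds}

The first lemma needs only the one compatibility condition contained in admissibility.

\begin{lemma}\label{lemprofile}
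For admissible $U_0$, \eqref{profile} has a unique solution with $U\in L^\infty(0,T;\mathcal H^3)$ and $\partial_tU\in L^\infty(0,T;\mathcal H^1)$.
\end{lemma}

\begin{proof}
A tangent field has the form $U=(U_y,U_y\cdot\nabla h)$. So \eqref{profile} is equivalent to
\[
\D_0U_y+\mathsf CU_y=|\NN|^2\partial_\zeta^2U_y,\qquad\partial_\zeta U_y|_{\zeta=0}=\mathsf g:=-2\sfs_y/|\NN|^2,
\]
where the matrix $\mathsf C(t,y)$ is bounded with all its derivatives. The function $\tilde U=U_y-U_{0,y}-(\mathsf g(t)-\mathsf g(0))e^\zeta$ must solve the same equation with zero initial and Neumann data and a smooth decaying source. Extend it evenly to $\zeta\in\R$. The extended source $\mathsf F$ lies in $C^\infty([0,T];\mathcal H^1)$.

Let $y=Y(t,y_0)$ be the flow of $b_0$. In the variables $(t,y_0,\zeta\det\nabla Y)$, the operator $\D_0$ becomes $\partial_t$. The problem is thus a family of one-dimensional heat equations with coefficients depending only on $(t,y_0)$, and it is uniquely solvable.

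Apply $\partial_y^\beta$ and perform the $L^2_yH^1_\zeta$ energy estimate with the weight $(1+\zeta^2)^{n/2}$. The commutators with $\zeta\partial_\zeta$ and $\partial_\zeta^2$ terms contain fewer than $|\beta|$ derivatives in $y$. Induction on $|\beta|$, for all $n$ at once, shows that data in $\mathcal H^1$ and a source in $L^2_t\mathcal H^0$ produce a solution in $L^\infty_t\mathcal H^1\cap L^2_t\mathcal H^2$. This applies to $\tilde U$. It then applies to $\partial_t\tilde U$, whose initial value is $\mathsf F(0)\in\mathcal H^1$ and whose source lies in $L^2_t\mathcal H^0$. Finally the equation gives $\partial_\zeta^2\tilde U\in L^\infty_t\mathcal H^0$, and then $\partial_\zeta^2\tilde U\in L^\infty_t\mathcal H^1$.
\end{proof}

For $F\in\mathcal H^0$ and $d=d(y)$, scaling and the Sobolev inequality in $y$ give
\begin{equation}\label{scale}
\|F(y,s/\sqrt\e)\|\lem\e^{1/4},\qquad\|d\,F(y,s/\sqrt\e)\|\lem\e^{1/4}|d|_0 .
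\end{equation}
Elements of $\mathcal H^1$ are bounded, also after multiplication by powers of $\zeta$.

The second lemma collects what is already known about $w=u^\e-u$.

\begin{lemma}\label{lemprelim}
Under the hypotheses of Theorem \ref{thmlayer}, on $[0,T]$,
\begin{gather}
\sum_{i\le3}\|\bar\nabla^iw\|_{L^2\cap L^\infty}+\|\nabla u^\e\|_{L^\infty}+\sqrt\e\,\|\nabla^2u^\e\|_{L^\infty}\lem1,\label{pre1}\\
\|w\|+\|\bar\nabla w\|+|\hat h|_2\lem\e^{1/2},\qquad|\partial_t\hat h|_1\lem\e^{3/8}.\label{pre2}
\end{gather}
\end{lemma}

\begin{proof}
By (H2) and \eqref{trace} without time derivatives, $\|v^\e\|_{3,\infty}$ and $\big|v^\e|_{z=0}\big|_5$ are bounded. Together with (H2), this gives the bounds on $\nabla u^\e$ and $\nabla^2u^\e$.

Write $u^\e(t,y,h^\e+s)=v^\e(t,y,\mathsf z(t,y,s))$, where $\mathsf z$ inverts $z\mapsto\varphi^\e-h^\e$. The function $\mathsf z-s/A$ is bounded in $W^{4,\infty}$ and vanishes at $s=0$. Hence $|\bar\nabla^i\mathsf z|\lem\min(1,|s|)\lem|\nu(\mathsf z)|$ for $1\le i\le3$. In the chain rule for $\bar\nabla^iu^\e$, each $\partial_z$ falling on $v^\e$ comes with such a factor. So $\bar\nabla^iu^\e$ is bounded pointwise by the spatial conormal derivatives of $v^\e$ of order at most $3$. As $u$ is smooth, \eqref{pre1} follows.

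By \eqref{scale}, $\delta_0\lem\e^{3/4}$, so Lemma \ref{lemtan} gives $\|w\|+|\hat h|_0\lem\e^{3/4}$. Interpolation with \eqref{pre1} and $|\hat h|_6\lem1$ yields $\|\bar\nabla w\|+|\hat h|_2\lem\e^{1/2}$ and $\|\bar\nabla^2w\|\lem\e^{1/4}$. Since $\partial_s(w\cdot\NN^\e)=-\bar\nabla\cdot w_y$,
\[
\big|w\cdot\NN^\e|_{s=0}\big|_1^2\le2\|w\cdot\NN^\e\|_{L^2_sH^1_y}\|\bar\nabla\cdot w_y\|_{L^2_sH^1_y}\lem\e^{3/4}.
\]
The equation $\partial_t\hat h=w\cdot\NN^\e-\nabla\cdot(b\hat h)$ gives the last bound.
\end{proof}

\subsection{$L^2$ Estimate of the Remainder}

\begin{proof}[Proof of \eqref{layer1}]
Define two more profiles in $L^\infty(0,T;\mathcal H^1)$:
\[
U^\sharp=-\int_{-\infty}^\zeta\nabla_y\cdot U_y\dd\zeta',\qquad
P=-|\NN|^{-2}\int_{-\infty}^\zeta\NN\cdot\big(\D_0U+U\cdot\nabla u|_{\Sigma_t}\big)\dd\zeta' .
\]
The first has all the regularity of $U$. The second turns \eqref{profile} into
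\begin{equation}\label{profileP}
\D_0U+U\cdot\nabla u|_{\Sigma_t}+\NN\partial_\zeta P=|\NN|^2\partial_\zeta^2U .
\end{equation}
The corrector is
\begin{equation}\label{corrector}
w^b=\sqrt\e\,U+\beta e_3,\qquad\beta=\sqrt\e\,U_y\cdot\nabla\hat h+\e U^\sharp .
\end{equation}
Then $w^b\cdot\NN^\e=\e U^\sharp$, so $\nabla\cdot w^b=0$ by \eqref{shift}. Put $r=w-w^b=\rho-\beta e_3$. The triple $(r,\pi-\e P,\hat h)$ solves \eqref{lin} with the forces
\[
f-f^b,\qquad\e U^\sharp|_{\zeta=0},\qquad f_1-\e P|_{\zeta=0},\qquad G+2\cS w^b\NN^\e,
\]
where $f,f_1,G$ are given by \eqref{forces} and $f^b=\D w^b+w^b\cdot\nabla u+\e\nabla P-\e\Delta w^b$. By \eqref{shift} and \eqref{profileP}, $f^b=I_1+I_2+I_3$ with
\begin{align*}
I_1&=\sqrt\e\,(\D-\D_0)U+\sqrt\e\,U\cdot(\nabla u-\nabla u|_{\Sigma_t}),\\
I_2&=\sqrt\e\,(\NN^\e-\NN)\partial_\zeta P-\sqrt\e\,(|\NN^\e|^2-|\NN|^2)\partial_\zeta^2U+\e(\bar\nabla P,0)-\e^{3/2}\Delta'U,\\
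I_3&=(\D\beta-\e\Delta\beta)e_3+\beta\,\partial_zu .
\end{align*}

For $I_1$, let $d=u^\e_y-b_0=w_y+(u_y-b_0)$. Then
\[
(\D-\D_0)U=d\cdot\nabla_yU-\Big(\frac1s\int_0^s\bar\nabla\cdot d\dd s'\Big)\zeta\partial_\zeta U .
\]
The functions $u_y-b_0$, $\bar\nabla(u_y-b_0)$ and $\nabla u-\nabla u|_{\Sigma_t}$ are $O(|s|+|\hat h|+|\nabla\hat h|)$ pointwise, and we treat them with \eqref{scale}. For $w_y$ we use Hardy's inequality and the boundedness of $\nabla_yU$ and $\zeta\partial_\zeta U$. For $I_2$ and $I_3$ we use \eqref{scale}, noting that $\bar\nabla\cdot u_y^\e$ is bounded. With \eqref{pre2}, the results are
\begin{align*}
\|I_1\|&\lem\sqrt\e\,(\|w\|+\|\bar\nabla w\|)+\e^{3/4}|\hat h|_1+\e^{5/4}\lem\e,\\
\|I_2\|&\lem\e^{3/4}|\hat h|_1+\e^{5/4}\lem\e^{5/4},\\
\|I_3\|&\lem\e^{3/4}\big(|\hat h|_2+|\partial_t\hat h|_1\big)+\e^{5/4}\lem\e^{9/8}.
\end{align*}
In the same way, $\|\beta\|+\sqrt\e\|\nabla\beta\|\lem\e^{5/4}$.

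At $s=0$, \eqref{pre2} gives $\nabla w^b=\partial_\zeta U\otimes\NN+O(\sqrt\e)$ and $G=2\sfs+O(\sqrt\e)$ in $L^2(\R^2)$. Since $\partial_\zeta U\cdot\NN=0$,
\[
G+2\cS w^b\NN^\e=2\sfs+|\NN|^2\partial_\zeta U+O(\sqrt\e)=O(\sqrt\e)\quad\text{in }L^2(\R^2).
\]
Recall the bounds on $f$ and $f_1$ from Lemma \ref{lemtan}. For the new triple we conclude that $\cR_0\lem\e^2+|\hat h|_0^2+\sigma|\nabla\hat h|_0^2$ and $\E_0(0)\lem\e^2$. Proposition \ref{proplin} with $k=0$ and Gronwall's inequality give \eqref{layer1} for $r$, and hence for $\rho$.
\end{proof}

\subsection{$L^\infty$ Estimates of the Vorticity Layer and the Pressure}

\begin{proof}[Proof of \eqref{layer2}]
By \eqref{layer1}, \eqref{pre1} and Lemma \ref{lemprofile},
\[
\|\rho\|\lem\e,\qquad\|\bar\nabla^3\rho\|_{L^\infty}\lem1,\qquad\|\partial_s^2\rho\|_{L^\infty}\lem\e^{-1/2}.
\]
Mollify $\rho$ at scale $l_1$ in $y$ and at scale $l_2$ in $s$. Use kernels whose first and second moments vanish, the one in $s$ being one-sided. Taylor's formula and the Cauchy-Schwarz inequality give
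\[
\|\rho\|_{L^\infty}\lem l_1^3+l_2^2\,\e^{-1/2}+l_1^{-1}l_2^{-1/2}\e .
\]
For $l_1=\e^{7/38}$ and $l_2=\e^{20/38}$, each term equals $\e^{21/38}$. The Landau-Kolmogorov inequalities then give
\[
\|\partial_s\rho\|_{L^\infty}\lem\|\rho\|_{L^\infty}^{1/2}\|\partial_s^2\rho\|_{L^\infty}^{1/2}\lem\e^{1/38},\qquad
\|\bar\nabla\rho\|_{L^\infty}\lem\|\rho\|_{L^\infty}^{2/3}\|\bar\nabla^3\rho\|_{L^\infty}^{1/3}\lem\e^{14/38}.
\]
Moreover $|\nabla\hat h|_{L^\infty}\lem|\hat h|_3\lem\sqrt\e$, so $\nabla\times(\sqrt\e\,U)=\NN\times\partial_\zeta U+O(\sqrt\e)$ uniformly. This proves \eqref{layer2}.

Since $U$ is tangent and decays, $\NN\times\partial_\zeta U\equiv0$ exactly when $U\equiv0$. By Lemma \ref{lemprofile} this means $U_0=0$ and $\sfs\equiv0$, which is the last assertion of Theorem \ref{thmlayer}.
\end{proof}

\begin{proof}[Proof of \eqref{layer3}]
Taking the divergence of the momentum equations, we get
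\begin{equation}\label{poisson}
\Delta\pi=-\nabla\cdot\mathcal Q,\qquad\mathcal Q=w\cdot\nabla(u^\e+u)+R .
\end{equation}
We now know that $\|w\|_{L^2\cap L^\infty}\lem\sqrt\e$. By \eqref{pre1}, $\mathcal Q$ is bounded in $W^{1,\infty}(\Omega^\e_t)$ and tends to zero in $L^2\cap L^\infty$. So it tends to zero in $C^{1/2}$.

The boundary value \eqref{pibdry} tends to zero in $H^3(\R^2)\subset C^{1,1/2}$, because $|\hat h|_5\to0$ and $v^\e|_{z=0}$ is bounded in $H^5$. The energy estimate for \eqref{poisson} gives $\|\nabla\pi\|\to0$. The surfaces are uniformly $C^2$, so the interior and boundary Schauder estimates on unit balls give
\[
\|\nabla\pi\|_{L^\infty}\lem\|\nabla\pi\|+\|\mathcal Q\|_{C^{1/2}}+\big|\pi|_{\Sigma^\e_t}\big|_{C^{1,1/2}}\to0 .
\]
All these limits are uniform in $t$.
\end{proof}

\subsection{Construction of the Initial Data}\label{secdata}

We use the case $m=6$ of \cite[Theorem 1.1]{MR}. There $\sigma=0$, and $A$ is chosen so that $\partial_z\varphi^\e\ge1$ at $t=0$.

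\smallskip
\emph{Suppose that the divergence free data satisfy $\Pi^\e\cS u_0^\e\,\nn^\e=0$ on the surface, and that
\[
|h_0^\e|_6+\sqrt\e|h_0^\e|_{13/2}+\|v_0^\e\|_6+\|\partial_zv_0^\e\|_5+\|\partial_zv_0^\e\|_{1,\infty}+\sqrt\e\|\partial_z^2v_0^\e\|_{L^\infty}
\]
is bounded uniformly in $\e$. Let $\Delta p^E=-\nabla\cdot(u_0^\e\cdot\nabla u_0^\e)$ with $p^E=gh_0^\e$ on the surface, and suppose that $g-\partial_zp^E$ has a uniform positive lower bound there. Then \eqref{NS} has a strong solution on an interval independent of $\e$, on which {\rm(H2)} holds for some $C_0$.}

\begin{proof}[Proof of Proposition \ref{propdata}]
All quantities are taken at $t=0$, and $h_0^\e=h_0$. For a tangent profile $U$, let $\mathcal B[U]=\sqrt\e\,U+\e U^\sharp e_3$ be the divergence free field \eqref{corrector}. Fix $\gamma\in C_c^\infty((-\infty,0])$ with $\gamma(0)=0$, $\gamma'(0)=1$ and $\int\gamma=0$. Then $-2\gamma(\zeta)\sfs/|\NN|^2$ is admissible.

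If $\mathsf t(y)$ is tangent, then $\mathcal B[\gamma\mathsf t]$ vanishes on $\Sigma_0$ and has gradient $\mathsf t\otimes\NN$ there. Hence $2\Pi\cS\mathcal B[\gamma\mathsf t]\NN=|\NN|^2\mathsf t$. For any admissible $U_0$,
\[
2\Pi\cS\big(u_0+\mathcal B[U_0]\big)\NN=-\sqrt\e\,|\NN|^2\mathsf t^\e\quad\text{on }\Sigma_0,
\]
with $\mathsf t^\e$ tangent and bounded in every $H^n$. So
\[
u_0^\e=u_0+\mathcal B[U_0+\sqrt\e\,\gamma\mathsf t^\e]
\]
satisfies the compatibility condition exactly. By \eqref{scale}, $\|\rho(0)\|\lem\e^{5/4}$ and $\delta_0\lem\e^{3/4}$.

In the chart $\Phi$, the conormal derivatives of $\zeta=(\varphi-h_0)/\sqrt\e$ are $O(|\zeta|)$, and each $\partial_z$ costs at most $\e^{-1/2}$. So the required norms are bounded. The difference $p^E-p$ solves \eqref{poisson} with $R=0$ and zero boundary value. By the proof of \eqref{layer3}, its gradient tends to zero uniformly. The sign condition for $p^E$ thus follows from (E) when $\e$ is small, and the quoted theorem applies. Finally $\partial_t\partial_z\varphi^\e$ and $\partial_t\partial_z\varphi$ are bounded, so $\partial_z\varphi^\e,\partial_z\varphi\ge1/2$ on a fixed interval $[0,T_1]$.
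\end{proof}

\section{Optimality of the Convergence Rates}\label{seclower}

This section proves Theorem \ref{thmlower}. By \eqref{rate1} with $k=0$, $\hat v$ and $\hat h$ tend to zero in $L^2$. By (H2) and interpolation, $\hat v$, $\nabla_y\hat v$ and $\nabla(\varphi^\e-\varphi)$ tend to zero uniformly.

\subsection{Lower Bounds Caused by the Boundary Layer}

\begin{proof}[Proof of {\rm(1)}]
Apply the tangential part of \eqref{curlid} to each of the two flows on its own surface, and subtract. Using also \eqref{piola}, we find at $z=0$
\[
\hat\omega\times\NN=-2\sfs+o(1),\qquad\hat\omega=(\partial_z\varphi)^{-1}\NN\times\partial_z\hat v+o(1),
\]
uniformly in $y$. So there are a disc $D$ and $c_1>0$ such that $|\hat\omega|\ge c_1$ and $|\partial_z\hat v|\ge c_1$ at $(t_0,y,0)$, for $y\in D$ and small $\e$.

By (H2), $|\partial_z\hat\omega|+|\partial_z^2\hat v|\lem\e^{-1/2}$. Let $l=c_2\sqrt\e$ with $c_2$ small. For $y\in D$ and $-l<z<0$ we then have $|\hat\omega|\ge c_1/2$. Also, the component of $\hat v$ along $\partial_z\hat v(t_0,y,0)$ has $z$-derivative at least $c_1/2$ on this interval. Hence $|\hat v|\ge c_1l/8$ on at least half of it. Integration over $D\times(-l,0)$ gives both bounds.
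\end{proof}

\subsection{Lower Bounds Caused by the Dissipation}

\begin{proof}[Proof of {\rm(2)} and {\rm(3)}]
The energy
\[
E^\e=\frac12\int_{\Omega_t^\e}|u^\e|^2\dd x+\int\Big(\frac g2|h^\e|^2+\sigma\big(\sqrt{1+|\nabla h^\e|^2}-1\big)\Big)\dd y
\]
satisfies $\ddt E^\e=-2\e\|\cS u^\e\|^2$, while the Euler energy $E$ is constant. A square integrable rigid motion is zero, so $\cS u\not\equiv0$. Choose $0\le\chi\in C_c^\infty(0,T)$ with $\int\chi\|\cS u\|^2_{L^2(\Omega_t)}\dd t>0$. By weak lower semicontinuity on compact subsets of the Euler fluid region, there is $c_3>0$ such that for small $\e$
\begin{equation}\label{diss}
\int_0^T\chi'\,(E^\e-E)\dd t=2\e\int_0^T\chi\|\cS u^\e\|^2\dd t\ge c_3\e .
\end{equation}
The difference of the capillary energies is $-\sigma\int_0^1\!\int H(h_\tau)\hat h\dd y\dd\tau$. Therefore
\begin{equation}\label{endiff}
E^\e-E=\int_{\Omega_t^\e}u\cdot w\dd x+\frac12\int_{\Omega_t^\e}|w|^2\dd x+O(|\hat h|_0).
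\end{equation}
Since $\|w\|\lem\|\hat v\|+|\hat h|_0$, \eqref{diss} and \eqref{endiff} prove (2).

For (3), let $\psi=\phi|_{\Sigma_t}$, and extend the potential by $\phi=\psi+\int_h^zu_3\dd z'$. Then $|u-\nabla\phi|\lem(z-h)_+$ and $\phi|_{\Sigma^\e_t}=\psi+O(|\hat h|)$. As $w$ is divergence free and $w\cdot\NN^\e$ is bounded in $L^2(\R^2)$,
\[
\int_{\Omega_t^\e}u\cdot w\dd x=\int\psi\,w\cdot\NN^\e\dd y+O(|\hat h|_0)=\ddt\int\psi\hat h\dd y+O(|\hat h|_0).
\]
In the last step we used $w\cdot\NN^\e=\partial_t\hat h+\nabla\cdot(b\hat h)$. Insert this in \eqref{diss} and \eqref{endiff}, and integrate by parts in $t$. We get $\e\lem\sup|\hat h|_0+\sup\|w\|^2$. By Lemma \ref{lemtan}, $\|w\|^2\lem\delta_0^2+\e^{3/2}=o(\e)$, and (3) follows.
\end{proof}

\appendix
\section{Derivation of the Difference Equations}\label{app}

\begin{lemma}\label{lemapp}
The functions $w=u^\e-u$, $\pi=p^\e-p$ and $\eta=\hat h$ solve \eqref{lin} with the forces \eqref{forces}. Moreover, on $\Sigma_t^\e$,
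\begin{equation}\label{pibdry}
\pi=\cP\hat h+f_1-2\e\mu-2\e\operatorname{tr}(\Pi^\e\nabla u^\e),
\end{equation}
and the last term contains only tangential derivatives of $u^\e$.
\end{lemma}

\begin{proof}
The interior equation is the difference of \eqref{NS} and the definition of $R$. Since the extended $u$ is divergence free,
\[
\nabla\cdot(b\hat h)=\nabla_y\cdot\int_h^{h^\e}u_y\dd z=u\cdot\NN\big|_{\Sigma_t}-u\cdot\NN^\e\big|_{\Sigma_t^\e}.
\]
Adding this to $\partial_t\hat h=u^\e\cdot\NN^\e|_{\Sigma_t^\e}-u\cdot\NN|_{\Sigma_t}$ gives the kinematic condition.

By \eqref{bA}, $H(h^\e)-H(h)=\nabla\cdot(\mathsf A\nabla\hat h)$. By Taylor's formula,
\[
p|_{\Sigma^\e_t}=gh-\sigma H(h)+(g-a_0)\hat h+a_1\hat h^2 .
\]
The dynamic condition in \eqref{NS} therefore reads
\begin{equation}\label{dyn}
(\pi-2\e\cS u^\e)\NN^\e=(\cP\hat h+f_1-2\e\mu)\NN^\e .
\end{equation}
This is the last line of \eqref{lin} with $G=2(\cS u|_{\Sigma_t^\e}-\mu)\NN^\e$. Since $(\cS u|_{\Sigma_t}-\mu)\NN=\sfs$,
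\[
G=2\sfs-2(\cS u|_{\Sigma_t}-\mu)(\nabla\hat h,0)+2\hat h\int_0^1\partial_z\cS u(t,y,h_\tau)\NN^\e\dd\tau ,
\]
which has the form stated in \eqref{forces}. Finally, \eqref{pibdry} is the normal component of \eqref{dyn}, because $\nabla\cdot u^\e=0$ gives $\cS u^\e\nn^\e\cdot\nn^\e=-\operatorname{tr}(\Pi^\e\nabla u^\e)$.
\end{proof}

\end{document}
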